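# Genus two fibrations up to Xiao's bound, and a surface with $p_g=q=1$, $K^2=6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a minimal surface of general type with $p_g=q=1$, $K^2=6$ and Albanese fibres of genus two. This solves a problem of Catanese and Pignatelli. More generally, we determine all pairs $(\chi,K^2)$ attained by minimal surfaces of general type with $q=1$ and Albanese fibres of genus two. For regular surfaces with a genus two fibration, we realize every pair with $2\chi<K^2\le 6\chi-6$, and we show that the upper bound $K^2\le 6\chi-4$ is attained infinitely often.

## 1. Introduction

We work over $\mathbb C$ and write $\chi=\chi(\mathcal O_S)$. Let $S$ be a minimal surface of general type with a genus two fibration over a curve of genus $q(S)\le1$. The work of Horikawa [Ho1] and Xiao [Xi] gives
$$2\chi\le K^2\le 6\chi\quad(q=1),\qquad\qquad 2\chi-6\le K^2\le 6\chi-4\quad(q=0).\tag{1}$$
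The geography problem asks which of these pairs occur.

### Previous results

The case $p_g=q=1$ has received the most attention.

- The surfaces with $K^2=2$ were classified by Catanese [Ca1] and Horikawa [Ho2].
- Those with $K^2=3$ were classified by Catanese–Ciliberto [CC] and Catanese–Pignatelli [CP].
- Catanese [Ca2] constructed examples with $K^2=4,5$. Pignatelli [Pi] found eight components of the moduli space for $K^2=4$, and Ling [Li] found one for $K^2=5$.

The last value allowed by Xiao's 1985 bound is the subject of Problem I of [CP]: *do there exist surfaces with $p_g=q=1$, $K^2=6$ and Albanese genus $2$?* No example was known; see also [Li, §1].

For larger $\chi$, the region near the Noether line is classical [Ho1, Pe]. Xiao [Xi] constructed fibrations of slope $7-6/d$ over the modular curves $X(d)$. Their Jacobians have a fixed part, and $d=6$ gives $q=2$, $(\chi,K^2)=(6,36)$. Over $\mathbb P^1$, the largest region that I know to have been filled is $K^2\le 5.5\chi-3$. That result is due to Nakamura [Na], and it concerns simply connected Lefschetz fibrations that need not be holomorphic.

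### New results

**Theorem A.** *There is a minimal surface of general type with $p_g=q=1$ and $K^2=6$ whose Albanese fibres have genus two. Its Albanese curve is $\mathbb C/\mathbb Z[2\sqrt{-3}]$, its Picard number is $h^{1,1}=6$, and it is an isolated point of the moduli space.*

**Theorem B.** *Let $\chi\ge1$ and $K^2$ be integers. A minimal surface of general type with these invariants, $q=1$, and Albanese fibres of genus two exists if and only if*
$$2\chi\le K^2\le6\chi .$$

**Theorem C.** *A minimal surface of general type with $q=0$ and a genus two fibration exists for every pair of integers with*
$$2\chi<K^2\le6\chi-6 .$$
*One also exists with $K^2=6\chi-4$ and $\chi=(n^2+1)/2$, for every $n\ge5$ prime to $6$.*

We do not determine all the points that occur on the two lines $K^2=6\chi-5$ and $K^2=6\chi-4$ when $q=0$. Nor do we classify all surfaces with the invariants of Theorem A.

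### Method

We glue two varying elliptic curves along their $6$-torsion. This construction is classical [FK], and Xiao used it with one curve constant. Its parameter space is studied in [KS, Ku].

The key point is that the triangle group $(2,3,6)$ is Euclidean, so the parameter space is uniformized by an affine group acting on $\mathbb C^2$. Lines, conformal maps of polygons, and pencils on elliptic curves then give families whose degenerations can be listed exactly. We allow the monodromy to exchange the two elliptic curves, which is how we reach $\chi=1$.

## 2. Reading the invariants from the monodromy

All fibrations $f:S\to B$ are relatively minimal of genus two. With $b=g(B)$, put
$$\chi_f=\chi-(b-1),\qquad K_f^2=K^2-8(b-1),\qquad e_f=\sum_{p\in B}\bigl(e(F_p)+2\bigr),\qquad s=K_f^2-2\chi_f .$$
Noether's formula gives $s=10\chi_f-e_f$. We have
$$(\chi,K^2)=(\chi_f,\ 2\chi+s)\ \text{ if } b=1,\qquad (\chi,K^2)=(\chi_f-1,\ 2\chi+s-6)\ \text{ if } b=0.\tag{2}$$
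Also $q(S)=b$ exactly when the monodromy has no nonzero invariant in $H_1(F,\mathbb Q)$.

We recall the reason for (1). By Horikawa's classification [Ho1], $s$ is a sum of local indices $s_p\ge0$, and $F_p$ has at least $s_p+1$ components. Hence $0\le s\le h^{1,1}-2$. Substituting $h^{1,1}=10\chi-K^2+2q$ gives (1).

The *modular invariants* $\lambda,\delta_0,\delta_1$ are defined by making a semistable base change. They are, respectively, its $\chi_f$, its number of nonseparating nodes and its number of separating nodes, each divided by the degree of the base change. They satisfy [Mu]
$$10\lambda=\delta_0+2\delta_1.\tag{3}$$

Call $p\in B$ *bielliptic* if the local monodromy $g$ on $H_1(F,\mathbb Z)$ is an involution whose fixed lattice has rank two and is not unimodular. The fixed lattice of $-g$ is the orthogonal complement, so $-g$ has the same property.

**Lemma 2.1.** *Suppose that all local monodromies of $f$ are unipotent, except at $N$ bielliptic points and at $l$ points with monodromy $-1$ and smooth stable limit. Then*
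$$\chi_f=\lambda+N/2+l,\qquad s=\delta_1+N .$$

*Proof.* The differences $\chi_f-\lambda$ and $e_f-\delta_0-\delta_1$ are sums of local terms. These vanish where the monodromy is unipotent, since the fibre there is semistable [DM].

At one of the other points, make the local base change $t=\tau^2$. The relatively minimal model $\tilde S$ has a central fibre $\tilde F$ of compact type, say with $j$ nodes. The Galois involution $\gamma$ acts on $H_1(\tilde F)$ as the monodromy.

We claim that $\gamma$ has exactly $r$ fixed points, with $r=2$ in the bielliptic case and $r=6$ in the other. For smooth $\tilde F$ this is the Lefschetz formula. Otherwise we are in the bielliptic case, and $\tilde F$ is a chain whose two ends are elliptic curves. The ends are exchanged, because the fixed lattice is not unimodular. An involution exchanging the branches of a node $xy=\tau$ preserves the quadratic term $xy$, whereas $\gamma^*\tau=-\tau$. So no node is fixed. The chain therefore has a middle rational curve, which contains two fixed points. This proves the claim.

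The quotient $\tilde S/\gamma$ has $r$ ordinary double points. Its minimal resolution has relatively nef canonical class, so it is $S$. Hence
$$e(F_p)+2=\tfrac12(j-2+r)+r+2=\tfrac j2+1+\tfrac{3r}2 .$$
Summing gives $e_f=\delta_0+\delta_1+4N+10l$.

The $2$-forms on $S$ are the invariant $2$-forms on $\tilde S$. An eigen-generator $\eta$ of the Hodge bundle of $\tilde S$ thus gives the generator $\eta$ of $f_*\omega_{S/B}$ if its eigenvalue is $1$, and $\eta/\tau$ if its eigenvalue is $-1$. Each eigenvalue $-1$ therefore contributes $1/2$ to $\chi_f-\lambda$. This proves the first formula. The second follows from $s=10\chi_f-e_f$ and (3). ∎

Given an even number of points of $B$, choose a double cover branched exactly there and twist $f$ by the hyperelliptic involution. This *twist* multiplies the local monodromies at those points by $-1$ and preserves the modular invariants. The local computation above also shows the following.

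$(\ast)$ *Twisting any fibration at two smooth fibres replaces $(\chi_f,s)$ by $(\chi_f+2,s)$, and the result has $q=b$.*

A *seed* is a fibration over $\mathbb P^1$ whose local monodromies are $\pm$unipotent, except at finitely many *special points*, where $g\neq\pm1$ and $g^2=\pm1$. We say that a special point has order two or four according to this sign.

**Lemma 2.2.**

1. *Suppose that a fibration has $2k>0$ bielliptic points and $\pm$unipotent monodromy elsewhere. Then for every $l\ge0$ it has a twist with $(\chi_f,s)=(\lambda+k+l,\ \delta_1+2k)$.*

2. *Take a seed with invariants $\lambda,\delta_1$ and at least one special point. Let $B\to\mathbb P^1$ be a double cover branched at all special points except $k$ bielliptic ones, and possibly at further general points. Then twists of the pull-back realize*
$$(\chi_f,s)=(2\lambda+k+l,\ 2\delta_1+2k).$$
*If $k>0$, every $l\ge0$ occurs. If $k=0$, every $l\ge0$ with the parity of the number of special points of order four occurs.*

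*Proof.* For (1), twist at $l$ general points and at all points where the monodromy is minus a unipotent. If their total number is odd, twist also at one bielliptic point. Then apply Lemma 2.1.

Part (2) with $k>0$ follows from (1). If $k=0$, first twist the seed so that its monodromy is unipotent away from the special points, using a special point to fix the parity. The pull-back has unipotent monodromy, except for $-1$ over the points of order four. Twist at those points and at $l$ general points. ∎

## 3. Gluing two elliptic curves

Let $d\in\{3,4,6\}$, and put
$$\sigma=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\{(x,y)\in\mathbb Z^2\oplus\mathbb Z^2:\ y\equiv\sigma x \bmod d\}.$$
The alternating form $\frac1d\bigl(\det(x,x')+\det(y,y')\bigr)$ is integral and unimodular on $L$.

Let $\mathfrak H$ be the upper half-plane. A point $(\tau_1,\tau_2)\in\mathfrak H^2$ defines complex structures on the two copies of $\mathbb R^2$. It makes $A(\tau_1,\tau_2)=\mathbb R^4/L$ a principally polarized abelian surface. This surface contains the elliptic curves $E_{\tau_1}$ and $E_{\tau_2}$, and the polarization has degree $d$ on each.

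Let $G_d\subset \mathrm{Sp}(L)$ be generated by the exchange $(x,y)\mapsto(y,x)$ and by the pairs
$$(g_1,g_2)\in \mathrm{SL}_2(\mathbb Z)^2\quad\text{with}\quad g_2\equiv\sigma g_1\sigma \bmod d .$$
It acts on $\mathfrak H^2$ with kernel $\pm1$.

Let $N_d$ be the normal closure of $T^d$ in $\mathrm{PSL}_2(\mathbb Z)$. It acts freely on $\mathfrak H$, and $\mathrm{PSL}_2(\mathbb Z)/N_d$ is the triangle group $(2,3,d)$. Let $U_d$ be $\mathfrak H/N_d$ with its cusps added. For $d=3,4$ it is the sphere $X(d)$, and for $d=6$ it is the plane. The group
$$\bar G_d=(G_d/\pm1)/(N_d\times N_d)$$
acts on $U_d^2$.

Consider a multivalued holomorphic map $(z,w)$ from a punctured $\mathbb P^1$ to $U_d^2$, equivariant for a given homomorphism $\rho$ from the fundamental group to $\bar G_d$. Assume that at each puncture $p$ the local monodromy $\rho_p$ has finite order $e$, and that $(z,w)$ extends holomorphically in $t^{1/e}$, where $t$ is a local parameter. At other points put $\rho_p=1$.

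Call $p$ a *simple cusp* if exactly one of $z(p),w(p)$ is a cusp, and a *double cusp* if both are. Let $a_1,a_2\ge0$ be the pole orders in $t$ of the $j$-invariants $j(z),j(w)$.

For $d=6$, represent the two cusps at a double cusp by primitive vectors $e_1,e_2\in\mathbb Z^2$. Let $\nu$ be the product of those primes in $\{2,3\}$ modulo which $\sigma e_1$ and $e_2$ are proportional.

**Definition.** The map is *admissible* if the following conditions hold.

- There are finitely many cusps, at least one is simple, and $\rho_p=1$ at the simple ones.
- If $p$ is not a cusp, then $\rho_p^2=1$.
- Double cusps occur only if $d=6$. At each of them $\rho_p$ does not exchange the factors, and $(\nu;a_1,a_2)$ is in the table below, which also defines $\varepsilon_p$.

| $(\nu;a_1,a_2)$ | $(2;3,3)$ | $(2;6,6)$ | $(3;2,4)$ or $(3;4,2)$ |
|---|---|---|---|
| $\varepsilon_p$ | $1$ | $2$ | $2$ |

**Proposition 3.1.** *An admissible map gives a seed with*
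$$\lambda=\frac1{12}\sum_p(a_1+a_2),\qquad \delta_1=\Bigl(5-\frac6d\Bigr)\lambda-\frac12\sum_p\varepsilon_p .\tag{4}$$
*Its special points are the non-cusps with $\rho_p\ne1$. They are of the following kinds.*

- *If $\rho_p$ does not exchange the factors, the point has order four.*
- *If $\rho_p(z,w)=(hw,h^{-1}z)$ with $(h\sigma)^2\equiv1 \bmod d$, the point has order two. It is bielliptic if $h\sigma$ fixes exactly $d$ vectors of $(\mathbb Z/d)^2$.*

*If $z$ and $w$ are both nonconstant, every twist of every base change of the seed has $q=b$.*

*Proof.* **Construction.** Remove the cusps and the punctures. On the universal cover of what remains, the map lifts to $\mathfrak H^2$, equivariantly for a homomorphism to $G_d/\pm1$. The fundamental group is free, so this homomorphism lifts to $G_d$. We obtain a family of principally polarized abelian surfaces, which is algebraic by Borel's theorem.

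At a simple cusp exactly one of the two $j$-invariants has a pole. Hence the two elliptic curves in the geometric generic fibre are not isogenous, and they are its only elliptic subgroups. Their degree is $d>1$, so the polarization is not a product polarization.

The Torelli map identifies the stack $\mathcal M_2$ with the complement of the product locus in $\mathcal A_2$. So the family is generically the Jacobian of a genus two fibration.

The Hodge bundle is unchanged by isogeny, which gives the formula for $\lambda$. A nonisotrivial elliptic curve has no monodromy invariants on any finite cover, which gives the assertion about $q$.

**Non-cusps.** Here the local monodromy $g$ fixes a point of $\mathfrak H^2$. Since $N_d\times N_d$ acts freely, $g$ has the same order in $G_d/\pm1$ as $\rho_p$. Suppose that this order is two.

If $g=(g_1,g_2)$ and one $g_i$ is $\pm1$, then the other is congruent to it modulo $d\ge3$ and has finite order. This would force $g=\pm1$. So both $g_i$ have order four, and $g^2=-1$.

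If $g(x,y)=(hy,h'x)$, then $hh'=\pm1$ and $hh'\equiv(h\sigma)^2$. Under our hypothesis $h'=h^{-1}$ and $g^2=1$. The fixed lattice is
$$\{(x,h^{-1}x):\ h\sigma x\equiv x \bmod d\},$$
with form $\frac2d\det(x,x')$. If $h\sigma$ has exactly $d$ fixed vectors, then $x$ ranges over a sublattice of index $d$. The form takes the value $\pm2$ on a basis, so the point is bielliptic.

**Cusps.** The local monodromy is $(\pm T_1^{a_1},\pm T_2^{a_2})$ with each $T_i$ conjugate to $T$. The two signs agree. At a simple cusp this is immediate from the congruence defining $G_d$, and at a double cusp it follows by taking traces modulo $3$.

After a local twist the fibre is therefore semistable. Its Picard–Lefschetz quadratic form on $L$ is
$$Q=\frac{a_1\ell_1^2+a_2\ell_2^2}{d},\qquad \ell_1=\det(x,e_1),\quad \ell_2=\det(y,e_2).$$

This form determines the number $n$ of nonseparating nodes. Indeed, $Q$ is the sum of the squares of the intersection numbers with the vanishing cycles. In genus two it therefore has the shape
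$$n_1X^2+n_2Y^2+n_3(X+Y)^2,\qquad n=n_1+n_2+n_3 .$$
In rank one, $n$ is the content of $Q$. In rank two, $n$ is half the sum of the minima of $Q$ on the three nonzero classes of $\mathbb Z^2/2\mathbb Z^2$.

Each $\ell_i:L\to\mathbb Z$ is surjective, so $n=(a_1+a_2)/d$ at a simple cusp. At a double cusp, the image of $(\ell_1,\ell_2)$ contains $6\mathbb Z^2$ and can be computed modulo $2$ and $3$.

- If $\nu=2$, the image is $\{(X+Y,X-Y)\}$. For $a_1=a_2=a$ we get $Q=\frac a3(X^2+Y^2)$. So $n=2$ for $a=3$, and $n=4$ for $a=6$.
- If $\nu=3$, the image is $\{(X+2Y,X-Y)\}$, up to the sign of $\ell_2$. For $(a_1,a_2)=(2,4)$ we get $Q=X^2+2Y^2$ and $n=3$. The case $(4,2)$ is symmetric.

In each case $n=(a_1+a_2)/6+\varepsilon_p$. Thus $\delta_0=12\lambda/d+\sum\varepsilon_p$, and (3) gives (4). ∎

## 4. Level six

Put
$$\theta=\sqrt{-3},\qquad \zeta=\tfrac{1+\theta}2,\qquad \mathcal O=\mathbb Z[\zeta],\qquad R=\mathbb Z[\theta]=\mathbb Z+2\mathcal O .$$
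Map the ideal triangle $(\infty,0,1)$ conformally onto the equilateral triangle $(0,1,\zeta)$, and continue by reflection. This identifies $U_6$ with $\mathbb C$, its cusps with $\mathcal O$, and the triangle group with $\mathcal O\rtimes\langle\zeta\rangle$. The element $T$ acts as multiplication by $\zeta$. The reflection $\tau\mapsto-\bar\tau$, which induces conjugation by $\sigma$, becomes complex conjugation.

The image of $\Gamma(6)$ in the triangle group is normal of index $72$. It contains no nontrivial rotation, because the three standard generators keep their orders $2,3,6$ modulo $6$. It is therefore the group of translations by an ideal of index $12$, and the only such ideal is $2\theta\mathcal O$.

It follows that $\bar G_6$ is generated by
$$(z,w)\mapsto(w,z),\qquad (z,w)\mapsto(\zeta z,\bar\zeta w),$$
and the translations by
$$\Lambda=\{(z,w)\in\mathcal O^2:\ w\equiv\bar z \bmod 2\theta\mathcal O\}.$$
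We shall also use the coordinates
$$u=z+w,\qquad v=(z-w)/\theta .$$

**Lemma 4.1.**

1. *The group $\bar G_6$ contains all maps $(u,v)\mapsto(\pm u+\alpha,\pm v+\beta)$ with independent signs, $\alpha,\beta\in R$ and $\alpha-\beta\in2R$.*

2. *Both $z$ and $w$ are cusps if and only if $\theta v\in\mathcal O$ and $u\in\theta v+2\mathcal O$. In that case*
$$2\mid\nu\iff\theta\mid w-\bar z,\qquad\qquad 3\mid\nu\iff2\mid w-\bar z .$$

3. *Suppose that $\rho_p$ is one of the following involutions from (1):*
$$(\alpha-u,\ \beta-v),\qquad (2\alpha-u,\ v),\qquad (u,\ -v).$$
*Then $p$ is not a simple cusp. If it is not a double cusp, it is respectively of order four, bielliptic, or of order two.*

4. *Let $\mathrm{Area}_u$ and $\mathrm{Area}_v$ be the areas of $\mathbb P^1$ for $|du|^2$ and $|dv|^2$. Then*
$$\frac1{12}\sum_p(a_1+a_2)=\frac{\mathrm{Area}_u+3\,\mathrm{Area}_v}{2\sqrt3}.\tag{5}$$

*Proof.* (1) The sign changes come from $(w,z)$ and $(-z,-w)$. The translations are generated by $(u,v)=(1,1),(\theta,\theta),(2,0),(2\theta,0)$. In the coordinates $(z,w)$ these are $(\zeta,\bar\zeta)$, $(\theta\zeta,\theta\bar\zeta)$, $(1,1)$ and $(\theta,\theta)$, all of which lie in $\Lambda$.

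(2) The first statement follows from $z-w=\theta v$ and $2w=u-\theta v$. A prime $\ell\in\{2,3\}$ divides $\nu$ exactly when $\bar z$ and $w$ give the same cusp of $X(\ell)$. The group $\mathcal O/2\theta\mathcal O$ acts transitively on the three cusps of $X(2)$ and on the four cusps of $X(3)$. The stabilizers are its unique subgroups of index $3$ and $4$, which are the images of $\theta\mathcal O$ and $2\mathcal O$.

(3) In the first case $(2z(p),2w(p))\in\Lambda$, so $z(p)\in\mathcal O$ if and only if $w(p)\in\mathcal O$. In the other two cases $\rho_p$ exchanges the factors, with the same consequence.

The second involution is conjugate, by the translation $(u,v)=(\alpha,\alpha)$, to $(z,w)\mapsto(-w,-z)$. Here $h=T^3$, and $T^3\sigma$ is an involution with exactly six fixed vectors modulo $6$. For the third involution, $h=1$. Now apply Proposition 3.1.

(4) A fundamental domain of the triangle group has area $\sqrt3/12$, and $|dz|^2+|dw|^2=\frac12(|du|^2+3|dv|^2)$. Compute the degrees of $j(z)$ and $j(w)$ by area, passing to a double cover if the factors are exchanged. ∎

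## 5. Lines, and the proof of Theorem A

For $m\ge1$, consider the sphere
$$\mathbb C\big/\{u\mapsto\pm u+\alpha:\ \alpha\in m\mathbb Z+2\theta\mathbb Z\}$$
and the multivalued map
$$(u,v)=(u,\tfrac12).$$
Let $\rho$ send $u\mapsto\pm u+\alpha$ to $(\pm u+\alpha,\ v)$ if $\alpha\in2R$, and to $(\pm u+\alpha,\ 1-v)$ if $\alpha\in1+2R$. By Lemma 4.1(1) this is a homomorphism to $\bar G_6$, and the map is equivariant.

There are no double cusps, since $\theta/2\notin\mathcal O$. The sphere has area $m\sqrt3$, so (5) shows that there are simple cusps. The points with $\rho_p\ne1$ are $u=0,\ \theta,\ m/2,\ m/2+\theta$. By Lemma 4.1(3), the map is admissible. We obtain a seed $A_m$ with
$$2\lambda=m,\qquad 2\delta_1=4m .$$
The points $0$ and $\theta$ are bielliptic. The other two special points are both bielliptic if $m$ is even, and both of order four if $m$ is odd.

**Proof of Theorem A.** Apply Lemma 2.2(2) to $A_1$ with $k=l=0$. The double cover is
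$$B=\mathbb C/(\mathbb Z+2\theta\mathbb Z).$$
We get a semistable fibration $f:S\to B$ with $\chi_f=1$ and $s=4$. Proposition 3.1 gives $q=1$. Hence $p_g=1$, $K^2=6$, and $f$ is the Albanese map. All rational curves lie in fibres, so $S$ is minimal. It is irregular with $K^2>0$, so it is of general type.

The fibres have $\delta_1=4$ separating nodes, so the Picard number is at least $6$. It equals $6$ because $h^{1,1}=10\chi-K^2+2q=6$. The $\delta_0=2$ nonseparating nodes lie over the two simple cusps $u=\pm\theta/2$.

It remains to prove that $S$ is isolated. On the étale double cover $\mathbb C/2R$ of $B$, the rational homology local system is the sum of two absolutely irreducible systems of rank two. They are not isomorphic, since their singular points differ. Each has two local monodromies conjugate to $T^6$, and all its other local monodromies are trivial.

Let $S'$ be a small deformation of $S$. Its Albanese map is a deformation of $f$, and each nondegenerate critical point persists. So its homology local system has the same monodromy, and splits in the same way on an étale double cover $\tilde B'$ of the base.

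The endomorphism algebra of this split system is $\mathbb Q\times\mathbb Q$. By the theorem of the fixed part, the splitting is a splitting of variations of Hodge structure. The Jacobians are thus again of the form $A(\tau_1,\tau_2)$.

The function $j(\tau_1)$ on the genus one curve $\tilde B'$ has degree $12$, with two poles of order $6$. Its ramification indices over $0$ and $1728$ are divisible by $3$ and $2$. These three values account for ramification at least $10+8+6=24$, which is the total allowed by Riemann–Hurwitz. So $j(\tau_1)$ has no other branch value, and there are only finitely many possibilities for the pair $(\tilde B',j(\tau_1))$.

The function $j(\tau_2)$ is a translate of $j(\tau_1)$ by a point of order two. Hence there are only countably many possibilities for the variation of Hodge structure, and by Torelli's theorem for $S'$. The moduli space therefore has dimension zero at $S$. ∎

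## 6. Polygons, and the proof of Theorem B

To reach odd values of $s$, we construct seeds $B_m$ and $B_m'$, for every $m\ge1$, with
$$2\lambda=m,\qquad 2\delta_1=4m-1.\tag{6}$$

### 6.1. The case $m\ge3$

Put $a=m-2\ge1$, and consider the rectangles
$$D=(0,\tfrac12)\times(0,\tfrac{\sqrt3}2),\qquad \Omega=(-a,\tfrac12)\times(0,\tfrac{\sqrt3}2)$$
in $\mathbb C$. For $B_m'$, remove from $\Omega$ the vertical slit $[0,\theta/4]$. In both cases let $\Phi:D\to\Omega$ be the conformal map with boundary values
$$\Phi(\tfrac12)=\tfrac12,\qquad \Phi(\zeta)=\zeta,\qquad \Phi(\tfrac\theta2)=-a+\tfrac\theta2 .$$

**Lemma 6.1.** *We have $\Phi(0)\in(0,\frac12)$ and $\operatorname{Re}\Phi(\theta/3)>-1$.*

*Proof.* We use the classical length–area method. As $v$ runs along the boundary from $\theta/2$ down to $0$ and then to $1/2$, the function $\operatorname{Re}\Phi(v)$ is nondecreasing.

Put $(c,h)=(0,\sqrt3/2)$ for the first assertion and $(c,h)=(1,\sqrt3/6)$ for the second. Let $D_h$ be the top strip of $D$ of height $h$. If the assertion fails, then $\operatorname{Re}\Phi\le-c$ on the left edge of $D_h$. On the right edge, $\operatorname{Re}\Phi=\frac12$.

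Let $W=\{v\in D_h:\operatorname{Re}\Phi(v)>-c\}$. Each horizontal slice of $W$ has length at most $\frac12$, and the integral of $|\Phi'|$ over it is at least $c+\frac12$. By Cauchy–Schwarz,
$$\operatorname{area}\Phi(W)\ \ge\ 2h\,(c+\tfrac12)^2=\tfrac{\sqrt3}2\,(c+\tfrac12)=\operatorname{area}\bigl(\Omega\cap\{\operatorname{Re}u>-c\}\bigr).$$
So equality holds. Consequently $W$ has full measure in $D_h$, and $\Phi(W)$ has full measure in $\Omega\cap\{\operatorname{Re}u>-c\}$.

For $c=0$ the first conclusion is false, since $D_h=D$ and $\Omega$ has points with negative real part. For $c=1$ the second is false, since $\Phi(W)$ misses a neighbourhood of the corner $\frac12$. ∎

The double of $D$ is the sphere $P=\mathbb C/\{v\mapsto\pm v+\beta:\beta\in R\}$. By Schwarz reflection,
$$(u,v)=(\Phi(v),v)$$
continues to a multivalued map on $P$. At the preimage of a right-angled corner $u_0$ of $\Omega$, the function $u-u_0$ is the square root of a local parameter, and its monodromy is $u\mapsto2u_0-u$. Elsewhere, including at the tip of the slit, $u$ is locally holomorphic on $P$.

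For loops based in $D$, the nontrivial local monodromies are therefore the following.

- At $v_0\in\{\frac12,\zeta,\frac\theta2\}$, the monodromy is $(2\Phi(v_0)-u,\ 2v_0-v)$.
- At $v=0$, it is $(u,-v)$, since $\Phi(0)$ is not a corner by Lemma 6.1.
- At the preimages of the other corners $u_0$ of $\Omega$, it is $(2u_0-u,\ v)$. Without the slit there is one such corner, $u_0=-a$. With the slit there are three, $u_0=-a,0,0$.

These loops generate the fundamental group, and all the listed maps lie in $\bar G_6$ by Lemma 4.1(1).

We now find the double cusps, using Lemma 4.1(2). The points of $P$ with $\theta v\in\mathcal O$ are
$$v=0,\qquad \tfrac12+\tfrac\theta6,\qquad \tfrac\theta3,\qquad \zeta .$$

- At $v=0$ we have $u\in(0,\frac12)$, so $u\notin\mathcal O$.
- At $v=\frac12+\frac\theta6$, the point $u$ is interior to the right edge of $\Omega$, so $u\notin\mathcal O$.
- At $v=\frac\theta3$, Lemma 6.1 gives $u\in(-1,\frac12)\cup[0,\theta/4]$, so $u\notin-1+2\mathcal O$.
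- At $v=\zeta$ we have $(z,w)=(\zeta^2,1)$, which is a double cusp.

At this last point $w-\bar z$ has norm $3$, so $\nu=2$. Since $\Phi'(\zeta)$ is real and positive, the derivatives $(\Phi'\pm\theta)/2$ of $z$ and $w$ are nonzero. The local parameter on $P$ is $(v-\zeta)^2$, so $a_1=a_2=3$.

Formula (5) gives
$$\frac1{12}\sum_p(a_1+a_2)=\frac{(a+\frac12)\sqrt3+\frac32\sqrt3}{2\sqrt3}=\frac m2 .$$
The double cusp accounts for only $\frac12$ of this, so there is a simple cusp. The map is thus admissible, and (4) gives (6).

Both seeds have two special points of order four and one special point of order two at $v=0$. In addition, $B_m$ has one bielliptic point and $B_m'$ has three.

### 6.2. The cases $m=1,2$

Take $d=m+2$, and consider modulo $d$ the matrices
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mu=\begin{pmatrix}1&6\\6&-1\end{pmatrix},\qquad h=\mu\sigma\in \mathrm{SL}_2(\mathbb Z/d).$$
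Both $\mu$ and $\sigma$ anticommute with $J$, so $h$ commutes with $J$. Each of $\mu$ and $J\mu$ is an involution with exactly $d$ fixed vectors.

Choose a coordinate on the sphere $X(d)$ in which $J$ acts by $z\mapsto-z$. There are $2m+2$ cusps, each of width $d$, and the fixed points $0,\infty$ of $J$ are not among them.

**The seed $B_m$.** Use the map $z\mapsto(z,0)$ on $X(d)/\langle J\rangle$, with $\rho(J)=(J,J)$. It has $m+1$ simple cusps, no double cusp, and two special points, both of order four.

**The seed $B_m'$.** For general $c\in\mathbb C^*$, use the map $z\mapsto(z,h^{-1}(c/z))$ on the quotient of $X(d)$ by the group $\{\pm z,\pm c/z\}$. The generators $-z$ and $c/z$ act through $(J,J)$ and $(z,w)\mapsto(hw,h^{-1}z)$. Since $c$ is general, there is no double cusp, and no point with nontrivial stabilizer is a cusp. There are again $m+1$ simple cusps. By Proposition 3.1 there are two bielliptic points and one point of order four.

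In both cases $\lambda=(m+1)(m+2)/12=m/2$, and (4) gives (6).

The seeds $B_1$ and $B_2$ are the only ones in this paper with a constant coordinate. We use them only after pull-back to an elliptic double cover. That cover differs from $X(d)\to X(d)/\langle J\rangle$, so the monodromy of the constant factor still contains an element of order four. This remains true after twisting. The other factor is nonisotrivial, so $q=1$ here too.

### 6.3. Proof of Theorem B

Necessity is (1). By (2), we must realize every pair $(\chi,s)$ with $\chi\ge1$ and $0\le s\le4\chi$ over an elliptic curve, with $q=1$. As in Section 5, such a surface is minimal of general type, and the fibration is its Albanese map.

Apply Lemma 2.2(2), adding general branch points where needed to obtain exactly four. For every $m\ge1$ we get the following.

| seed | $k$ | $s$ | $\chi$ |
|---|---|---|---|
| $B_m$ | $0$ | $4m-1$ | $m$ |
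| $A_m$ | $0$ | $4m$ | $m$ |
| $B_m$ if $m\ge3$; $B'_m$ if $m\le2$ | $1$ | $4m+1$ | all $\chi\ge m+1$ |
| $A_m$ | $1$ | $4m+2$ | all $\chi\ge m+1$ |
| $B_m'$ | $2$ | $4m+3$ | all $\chi\ge m+2$ |
| $A_m$ | $2$ | $4m+4$ | all $\chi\ge m+2$ |

The table contains every required pair with $s\ge5$. By $(\ast)$, it remains to treat $0\le s\le4$ with $\chi=1,2$.

For $\chi=1$, the table gives $s=3,4$. The cases $s=0,1,2$ are the known surfaces with $K^2=2,3,4$ [Ca1, CP, Pi].

For $\chi=2$, the case $s=1$ is given by the surfaces with $p_g=2$, $q=1$, $K^2=5$ of [GOP]. The case $s=3$ comes from $B_1'$ with $k=0$ and $l=1$.

The cases $s=0,2,4$ come from the surfaces with $\chi=1$ and $s=0,1,2$, by an étale double cover of the base. If the cover is defined by $\eta\in\operatorname{Pic}^0(B)$, the irregularity increases only when $\operatorname{Hom}(f_*\omega_S,\eta)\ne0$. The bundle $f_*\omega_S$ is nef of rank two and degree one, so it has at most one quotient line bundle of degree zero. We can therefore choose $\eta$ so that $q$ remains $1$. ∎

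## 7. Proof of Theorem C

Every surface constructed in this section has $K^2>0$ and $p_g>0$, so it is of general type. It is also minimal. Otherwise a horizontal $(-1)$-curve would be contracted. On the minimal model we would have $K^2\ge2$, and the image $F'$ of a general fibre would satisfy $F'^2\ge1$ and $0\le K\cdot F'\le1$. This contradicts the Hodge index theorem.

In all cases $z$ and $w$ are nonconstant, so $q=0$ by Proposition 3.1.

### 7.1. Pencils of degree three

Put
$$v_0=v,\qquad v_1=\tfrac12(u-v),\qquad v_2=-\tfrac12(u+v),$$
so that $v_0+v_1+v_2=0$. The map $(z,w)\mapsto(\zeta^2z,\bar\zeta^2w)$ permutes the $v_j$ cyclically, and $u\mapsto-u$ exchanges $v_1$ and $v_2$. Hence $\bar G_6$ contains
$$\{(v_j)\in R^3:\textstyle\sum v_j=0\}\rtimes\mathfrak S_3 .\tag{7}$$
Every reflection in this group is conjugate to one of the form $(2\alpha-u,v)$ with $\alpha\in R$.

Choose a sublattice $M\subset R$ of index $m$, and put $C=\mathbb C/M$. For $r\in R$, let $\Pi_r\cong\mathbb P^2$ be the linear system of degree three divisors on $C$ with sum $r$. Represent such a divisor by $(y_0,y_1,y_2)\in\mathbb C^3$ with $\sum y_j=r$, and put
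$$(v_0,v_1,v_2)=(y_0-r,\ y_1,\ y_2).$$
This is a multivalued map on $\Pi_r$ with monodromy in the group (7).

Restrict it to a line of $\Pi_r$ that is a pencil without base points. Such a pencil is a triple cover $C\to\mathbb P^1$, whose ramification divisor has degree $6$. We have $\sum|dv_j|^2=\frac12(|du|^2+3|dv|^2)$, and $C$ has area $m\sqrt3$. So the right side of (5) equals $m$.

At a double cusp all the $v_j$ lie in $\theta^{-1}\mathcal O$, so $\Pi_r$ contains only finitely many double cusps. It also contains only nine divisors of the form $3[y]$. A general line avoids all these points, and a general line through one of them avoids the others. Such lines have no base points, since only finitely many pencils with a base point contain a given divisor. By Lemma 4.1(3), the simple branch points of the three pencils below are bielliptic.

**(i) A general line.** It has six bielliptic points and no double cusp.

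**(ii) A general line through $3[\theta/3]$.** Here $r=\theta$, and there are four bielliptic points. The chosen divisor has $(z,w)=(1,-1)$, so it is a double cusp with $\nu=3$ and with $\rho_p$ of order three.

Put $z'=z-1$ and $w'=w+1$. The basic $\mathfrak S_3$-invariants $z'w'$ and $z'^3-w'^3$ are local coordinates on $\Pi_r$. Both vanish simply on a general line. Hence $z'^3$ and $w'^3$ vanish to orders $1$ and $2$, in some order. Thus $\{a_1,a_2\}=\{2,4\}$.

**(iii) For $m\ge2$, a general line through $[0]+[\zeta]+[\zeta+\alpha]$, where $\alpha\in R\setminus M$.** This divisor is reduced, so $\rho_p=1$ there and there are six bielliptic points.

Modulo the translations in (7), the divisor has $(v_0,v_1,v_2)=(0,\zeta,-\zeta)$, that is, $z=w=\zeta$. It is therefore a double cusp with $\nu=2$. The functions $z,w$ are local coordinates on $\Pi_r$, so $a_1=a_2=6$ on a general line.

In each case the double cusps contribute less than $12m$ to $\sum(a_1+a_2)$. So a simple cusp exists, and the map is admissible. By (4) we have $\lambda=m$, and $\delta_1$ equals $4m$, $4m-1$ and $4m-1$ in the three cases.

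### 7.2. The region $2\chi<K^2\le6\chi-6$

By (2), this region is given by
$$s\ge7,\qquad \chi_f\ge\lceil s/4\rceil+1 .$$
Apply Lemma 2.2(1) to the seeds (i)–(iii). Also apply Lemma 2.2(2) to $A_m$ and $B_2'$, using a double cover with two branch points. We obtain the following fibrations over $\mathbb P^1$.

| construction | $s$ | $\chi_f$ |
|---|---|---|
| (ii), $m\ge1$ | $4m+3$ | all $\chi_f\ge m+2$ |
| $A_m$ with $k=2$, $m\ge1$ | $4m+4$ | all $\chi_f\ge m+2$ |
| (iii), $m\ge2$ | $4m+5$ | all $\chi_f\ge m+3$ |
| $B_2'$ with $k=1$ | $9$ | all $\chi_f\ge3$ |
| (i), $m\ge1$ | $4m+6$ | all $\chi_f\ge m+3$ |

These cover the region.

### 7.3. The line $K^2=6\chi-4$

Let $n\ge5$ be prime to $6$, and put $\alpha=(n+\theta)/2\in\mathcal O\setminus R$. On the sphere $\mathbb C/\{v\mapsto\pm v+\beta:\beta\in2\mathcal O\}$, consider the map given by
$$u=nv+2\zeta,\qquad\text{that is,}\qquad z=\alpha v+\zeta,\quad w=\bar\alpha v+\zeta .$$
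Its monodromy is generated by the translations $(u,v)=(n\beta,\beta)$ and by $(4\zeta-u,-v)$. These lie in $\bar G_6$, and none of them exchanges the factors.

The numbers $\alpha$ and $\bar\alpha$ are coprime, since their sum is $n$ and their difference is $\theta$. So the double cusps are exactly the four points with $v\in\mathcal O$. These are also the only points with $\rho_p\ne1$.

At each of them $a_1=a_2=3$. Writing $v-\bar v=k\theta$ with $k\in\mathbb Z$, we find
$$w-\bar z=\theta(k\bar\alpha+1).$$
This is not divisible by $2$, because $\bar\alpha\not\equiv1 \bmod 2\mathcal O$. So $\nu=2$.

The right side of (5) is $2|\alpha|^2=(n^2+3)/2>2$, so there are simple cusps. We obtain a seed without special points, with
$$\lambda=(n^2+3)/2,\qquad \delta_1=4\lambda-2 .$$

Let $l$ be the number of points where the monodromy is minus a unipotent. The first elliptic factor defines an elliptic surface over $\mathbb P^1$ with fibres of types $I_a$ and $I_a^*$, exactly $l$ of them starred. Its Euler number is
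$$\deg j(z)+6l=12|\alpha|^2+6l .$$
This must be divisible by $12$, so $l$ is even.

Twisting at these $l$ points gives a semistable fibration with $\chi_f=\lambda$ and $s=4\chi_f-2$. By (2), it has $\chi=(n^2+1)/2$ and $K^2=6\chi-4$. This completes the proof of Theorem C. ∎
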